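\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}{Question}

\begin{document}

\title{On the flow roots of 3-connected graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The flow polynomial of a bridgeless graph has no roots in $(1,32/27]$, and this interval cannot be extended for 2-connected graphs. We show that it can be extended for 3-connected graphs: they have no flow roots in $(1,1.22]$. This proves the qualitative form of a conjecture of Jackson, though not his conjectured endpoint $1.749\ldots$. The result follows from a new zero-free region for the multivariate Tutte polynomial.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Graphs in this paper may have parallel edges, but have no loops. A graph is \emph{$k$-connected} if it has more than $k$ vertices and stays connected whenever fewer than $k$ vertices are deleted. For a set $X$ of vertices, $N(X)$ is the set of vertices outside $X$ with a neighbour in $X$. The \emph{flow polynomial} $F_G(q)$ of a graph $G$ is the polynomial whose value at each positive integer $q$ is the number of nowhere-zero $\mathbb{Z}_q$-flows in $G$. Its roots are the \emph{flow roots} of $G$.

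Jackson~\cite{J93} showed that chromatic polynomials have no roots in $(1,32/27]$, and Wakelin~\cite{Wakelin} proved the corresponding result for flows. In particular, if $G$ is 2-connected, with $n$ vertices and $m$ edges, then
\begin{equation}
\label{eq:wakelin}
 (-1)^{m-n}F_G(q)>0 \qquad \mbox{for } 1<q\leq 32/27=1.185\ldots;
\end{equation}
see also~\cite{EHJ,JS}. The constant $32/27$ is best possible, and by Thomassen's theorem~\cite{T97} and planar duality, flow roots are dense immediately above it. However, the graphs which show this are built from 2-vertex cuts. Jackson conjectured that for 3-connected graphs the inequality in~\eqref{eq:wakelin} holds throughout $(1,\phi)$, where $\phi=1.749\ldots$ is a flow root of $K_5$ (Conjecture 32(a) in the arXiv version of~\cite{J03}).

Larger intervals are known in special cases. A bridgeless graph with at most one vertex of degree above 3 has no flow roots in $(1,2)$, see Jackson~\cite{J07}. Dong~\cite{D15} allowed $k$ such vertices, with intervals which shrink to $(1,32/27]$ as $k$ grows. The closest result to ours is due to Dong and Jackson~\cite{DJ}: by duality, it shows that 3-connected \emph{planar} graphs have no flow roots in $(1,1.2040]$. See~\cite{D19} for a survey. To our knowledge, it was not known whether the flow roots of general 3-connected graphs can accumulate at $32/27$. Our first theorem shows that they cannot.

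\begin{theorem}
\label{thm:flow}
If $G$ is a 3-connected graph with $n$ vertices and $m$ edges, then $(-1)^{m-n}F_G(q)>0$ for $1<q\leq 1.22$.
\end{theorem}

\noindent
This falls well short of the endpoint $\phi$, and we do not prove Jackson's conjecture in full.
\smallskip

We deduce Theorem~\ref{thm:flow} from a result about weighted graphs. Suppose that each edge $e$ of $G$ has a real weight $w_e$. For a positive integer $q$, let
\begin{equation}
\label{eq:Z}
 Z(G)=\sum_{\sigma:V(G)\to[q]}\ \prod_{e=uv}\bigl(1-(1-w_e)\,\delta_{\sigma(u),\sigma(v)}\bigr).
\end{equation}
Thus an edge contributes $w_e$ if its ends have the same colour, and 1 otherwise. This is a polynomial in $q$, so it is defined for all real $q$. It is the \emph{multivariate Tutte polynomial}, in the variables $v_e=w_e-1$ of~\cite{JS}. If every weight is 0 then $Z(G)$ is the chromatic polynomial, and
\begin{equation}
\label{eq:flow}
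 Z(G)=(-1)^m q^n F_G(q) \qquad \mbox{if every weight is } 1-q.
\end{equation}

Let us say that $G$ is \emph{3-connected to a cycle} if it has a cycle $C$ on at least three vertices such that $|N(X)|\geq3$ for each non-empty set $X\subseteq V(G)\setminus V(C)$. Every 3-connected graph has this property, and so does every Hamiltonian graph on at least three vertices.

\begin{theorem}
\label{thm:weights}
Let $1.1\leq q\leq 1.22$, and let $G$ be a graph on $n$ vertices which is 3-connected to a cycle. If every weight is in $[-0.26,\,0.107]$, then $(-1)^nZ(G)>0$.
\end{theorem}

Theorem~\ref{thm:flow} follows from~\eqref{eq:wakelin} when $q\leq1.1$, and from Theorem~\ref{thm:weights} and~\eqref{eq:flow} otherwise. Indeed it holds for all graphs which are 3-connected to a cycle, since these graphs are 2-connected. In that generality $1.22$ cannot be replaced by any number above $1.25$, see Proposition~\ref{prop:limit}.

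We build on the method of Jackson and Sokal~\cite{JS}, which tracks intervals of weights under series and parallel reduction. The difficulty is that deletion and contraction destroy 3-connectivity, and we make no attempt to preserve it. Instead we grow $G$ from a cycle by adding ears, each attached to at least three earlier vertices. The key step is to show that such an ear can be replaced by a positive combination of edge sets on the earlier vertices, with weights in the \emph{original} interval.
\bigskip

\noindent
\emph{Plan of the paper}

Section~\ref{sec:networks} sets up networks and the intervals of weights. In Section~\ref{sec:paths} we bound the effective weight of a network with a spanning path. In Section~\ref{sec:ears} we use these bounds to remove ears, and we prove Theorem~\ref{thm:weights}. Section~\ref{sec:conclusion} discusses how far the results might be extended.

\section{Networks and their weights}
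\label{sec:networks}

In this section we collect the identities and numerical facts that we need. We write $q=1+x$, and until the end of Section~\ref{sec:ears} we fix $x$ with $0.1\leq x\leq0.22$. Let
\[
 Q(G)=(-1)^{|V(G)|}Z(G),
\]
and call the weighted graph $G$ \emph{positive} if $Q(G)>0$.

We shall often fix the colours outside a set $X$ of vertices, and sum the product of the factors of the edges meeting $X$ over all colourings of $X$. The result is a polynomial in $q$ which depends only on the partition of $N(X)$ into colour classes. Moreover $Z(G)$ is a linear combination of these polynomials, with coefficients which are polynomials determined by $G-X$ and $N(X)$. So we may compute with colourings, and then use at our real value of $q$ any linear relation which holds for every partition.

A \emph{network} $M$ is a weighted graph with at least one edge and two distinct \emph{terminals} $a,b$, such that $|N(X)|\geq2$ for every non-empty set $X$ of \emph{inner} (that is, non-terminal) vertices. If there is an inner vertex, this says that $M+ab$ is 2-connected. Fix the colours of $a$ and $b$, sum the product in~\eqref{eq:Z} over the colourings of the $k$ inner vertices, and multiply by $(-1)^k$. Call the result $d(M)$ if $a$ and $b$ have different colours, and $d'(M)$ if they have the same colour. When $d(M)>0$, the \emph{effective weight} of $M$ is
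\[
 w(M)=d'(M)/d(M).
\]
For an interval $I$, we say that $M$ has \emph{type $I$} if $d(M)>0$ and $w(M)\in I$.

Suppose that $d(M)>0$, and that $M$ meets the rest of a larger graph or network only in $a$ and $b$. Replacing $M$ by an edge $ab$ of weight $w(M)$ then divides $Q$, or both $d$ and $d'$, by the positive number $d(M)$. Under parallel composition, both $d$ and $w$ multiply. If $M$ consists of two edges in series, with weights $w$ and $w'$, then
\begin{equation}
\label{eq:series}
 d(M)=1-x-w-w' \quad\mbox{and}\quad d'(M)=-(x+ww').
\end{equation}
Summing over the colours of the terminals gives
\begin{equation}
\label{eq:close}
 Q(M)=q\,d(M)\,(x+w(M)) \quad\mbox{and}\quad Q(M/ab)=-q\,d(M)\,w(M).
\end{equation}
Here $M/ab$ is obtained by identifying $a$ and $b$, and is used only when they are not adjacent.

We shall use three nested intervals,
\[
 I_0=[-0.26,\,0.107],\qquad I_1=[-0.41,\,0.107],\qquad I_2=[-0.55,\,0.226].
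\]
Note that $0$ and $-x$ are in $I_0$. We write $I\cdot J$ for $\{ww':w\in I,\ w'\in J\}$.

\begin{lemma}
\label{lem:intervals}
The following statements hold.
\begin{enumerate}[(a)]
\item $I_0\cdot I_j\subseteq I_j$ for $j=0,1,2$, and $I_1\cdot I_2\subseteq(-0.1,\,0.226]\subseteq I_2$.
\item For $j=1,2$, two edges in series with weights $w\in I_1$ and $w'\in I_j$ form a network of type $I_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), multiply the endpoints. The closest cases are $0.26\cdot0.41=0.1066$, $0.41\cdot0.55=0.2255$ and $-0.41\cdot0.226>-0.093$.

For (b), by~\eqref{eq:series} we have $d\geq0.78-0.107-0.226>0$. Let $-c$ be the left endpoint of $I_j$. The effective weight is at least $-c$ if and only if
\[
 (w+c)(w'+c)\leq(1+c)(c-x).
\]
Both factors on the left are non-negative, so it suffices to check this when $w$, $w'$ and $x$ are as large as possible. For $j=1$ we have $0.517^2<0.2679=1.41\cdot0.19$, and for $j=2$ we have $0.657\cdot0.776<0.5115=1.55\cdot0.33$.

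If $ww'\geq0$ then the effective weight is negative. Otherwise one of $w,w'$ is negative, so $d>1/2$ and the effective weight is at most $2|ww'|$. This is less than $0.09$ for $j=1$, and less than $0.19$ for $j=2$.
\end{proof}

\section{Networks with a spanning path}
\label{sec:paths}

In this section we show that a path through all the inner vertices keeps the effective weight of a network under control. The use of a spanning path is due to Thomassen~\cite{T00}, who considered chromatic polynomials, and nested intervals for different kinds of edges were used by Dong and Jackson~\cite{DJ}.

Let $P$ be a path in a weighted graph, with a specified first vertex. We say that the weights are \emph{adapted} to $P$ if the edges of $P$ have weights in $I_1$ and the other edges have weights in $I_0$, with at most one exception. The \emph{exceptional edge}, which may or may not be in $P$, must be incident with the last vertex of $P$ and have weight in $I_2$.

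A network is \emph{traced} by $P$ if $P$ starts at a terminal, $P$ contains every inner vertex, and the weights are adapted to $P$. The other terminal need not be on $P$. The network is \emph{direct} if in addition $P$ ends at the other terminal and there is no exceptional edge.

\begin{lemma}
\label{lem:paths}
The following statements hold.
\begin{enumerate}[(a)]
\item Every traced network has type $I_2$.
\item Every direct network has type $I_1$.
\item Every 2-connected graph with weights adapted to a Hamilton path is positive.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove the three statements together, by induction on the number of edges.

We start with (c). Let $G$ be the graph and $P$ the path. The first vertex $a$ of $P$ is incident with an edge $e=ab$ not in $P$, and $M=G-e$ is a traced network with terminals $a,b$. If $e$ is not exceptional, then $w_e\in I_0$ and $M$ has type $I_2$. If $e$ is exceptional, then $P$ ends at $b$, so $M$ is direct and has type $I_1$. In both cases $w_ew(M)>-0.1$ by Lemma~\ref{lem:intervals}(a). Hence by~\eqref{eq:close},
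\[
 Q(G)=q\,d(M)\,(x+w_ew(M))>0.
\]

For (a) and (b), let $M$ be traced by a path $P$ from $a$, with last vertex $t$. We proceed in five steps, and in each we assume that the earlier ones do not apply.

\begin{enumerate}
\item \emph{Parallel edges.} Replace two parallel edges by one, multiplying their weights. Put the new edge in $P$ if either old edge was in $P$, and make it exceptional if either was exceptional. By Lemma~\ref{lem:intervals}(a) the new network is traced, and is direct if $M$ is, so we may apply induction. Thus we may assume that $M$ is simple. A single edge has the required type, so we may also assume that there is an inner vertex.

\item \emph{An edge $e=ab$.} If $e$ is in $P$, then it is the first edge and is not exceptional, and $M-e$ is traced from $b$. If $e$ is exceptional, then $t=b$ and $M-e$ is direct. In these two cases $M$ is not direct, and it has type $I_2$ since $I_1\cdot I_2\subseteq I_2$. Otherwise $w_e\in I_0$, and $M-e$ is traced by $P$ and is direct if $M$ is. Now we use $I_0\cdot I_j\subseteq I_j$.

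\item \emph{Just one inner vertex.} Here we apply Lemma~\ref{lem:intervals}(b).

\item \emph{A non-empty proper subset $X$ of the inner vertices with $|N(X)|=2$.} Let $N(X)=\{u,v\}$, where $u$ precedes the first vertex of $X$ on $P$. The edges meeting $X$ form a network $M_X$ with terminals $u,v$. It has at least two edges, and fewer edges than $M$. In each of the two cases below $M_X$ is traced, so by induction we can replace it by an edge $uv$ of weight $w(M_X)$.

Suppose that $t\notin X$. Then $P$ passes from $u$ through all of $X$ to $v$, and we route it along the new edge instead. If $M_X$ contains no exceptional edge, then it is direct and the new weight is in $I_1$. Otherwise $v=t$ and the new weight is in $I_2$, and we make the new edge exceptional.

Suppose that $t\in X$. Then every vertex after $u$ on $P$ is in $X\cup\{v\}$, and the part of $P$ from $u$ onwards traces $M_X$. Stop $P$ at $u$, and then extend it along the new edge if $v$ came after $u$ on $P$. Make the new edge exceptional.

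In both cases the resulting network is traced, and is direct if $M$ is. We finish by induction.

\item \emph{The remaining case.} Now $M+ab$ is simple and 3-connected. Choose an edge $e$ of $M$ at $t$ which is not in $P$, taking the exceptional edge if it is such an edge. Both $M-e$ and $M/e$ are networks, and $M-e$ is traced by $P$. Also $M/e$ is traced by $P-t$, with the former last edge of $P$ as its exceptional edge: any other edge at $t$ which survives the contraction has weight in $I_0$. Since $M/e$ has one fewer inner vertex than $M$, expanding the factor of $e$ in~\eqref{eq:Z} gives
\[
 d(M)=d(M-e)+(1-w_e)\,d(M/e),
\]
and similarly for $d'$. Thus $d(M)>0$, and $w(M)$ is a convex combination of $w(M-e)$ and $w(M/e)$. So $M$ has type $I_2$.

Finally, suppose that $M$ is direct. Both $M$ and $M/ab$ are 2-connected. Their weights are adapted to the Hamilton paths $P$ and $P-b$ respectively, where in $M/ab$ the last edge of $P$ is exceptional. We have already proved (c) for this number of edges, so both graphs are positive. By~\eqref{eq:close} we have $-x<w(M)<0$, and so $M$ has type $I_1$. \qedhere
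\end{enumerate}
\end{proof}

\section{Ears with at least three attachments}
\label{sec:ears}

In this section we prove Theorem~\ref{thm:weights}. A \emph{wide ear} in a graph is a path $a\,v_1\cdots v_k\,b$, with $k\geq1$ and $a\neq b$, whose \emph{interior} $X=\{v_1,\ldots,v_k\}$ satisfies $|N(X)|\geq3$. There may be any number of further edges meeting $X$. Call an unweighted graph $H$ \emph{robust} if every graph which has $H$ as a spanning subgraph, and has all its weights in $I_0$, is positive. Cycles on at least three vertices are robust, by Lemma~\ref{lem:paths}(c).

We shall show that adding a wide ear preserves robustness. Removing vertices at the price of extra edges among their neighbours is familiar from the upper bounds on chromatic roots in~\cite{T97,Woodall}. Here we must remove a whole ear at once.

\subsection{Exactly three attachments}

We need the Fr\'echet bounds for three events. If $t_1,t_2,t_3\in[0,1]$ and
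\begin{equation}
\label{eq:frechet}
 \max\{0,\,t_1+t_2+t_3-2\}\leq s\leq\min_i t_i,
\end{equation}
then there are $\{0,1\}$-valued random variables with means $t_1,t_2,t_3$ whose product has mean $s$. Indeed, nested events attain the upper bound, laying the complements end to end around a circle of length 1 attains the lower bound, and mixtures give the values in between.

\begin{lemma}
\label{lem:three}
Let $G$ have all its weights in $I_0$, and let $X$ be the interior of a wide ear, with $|N(X)|=3$. If $G-X$ is robust then $G$ is positive.
\end{lemma}

\begin{proof}
Let the ear have ends $a,b$, and let $N(X)=\{a,b,z\}$. Number the pairs $az$, $bz$, $ab$ as $1,2,3$. Let $K$ be the graph formed by the edges meeting $X$. Sum the product of their factors over the colourings of $X$, and multiply by $(-1)^{|X|}$. Call the result $D$ when $a,b,z$ have distinct colours, $t_i$ when just the $i$th pair share a colour, and $s$ when all three do. We first find some inequalities between these five numbers.

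Identifying $z$ with $a$, or with $b$, turns $K$ into a direct network. Identifying $a$ with $b$ turns it into a network with second terminal $z$, traced by $a\,v_1\cdots v_k$. By Lemma~\ref{lem:paths},
\begin{equation}
\label{eq:ratios}
 t_1,t_2,t_3>0,\qquad s/t_1,\ s/t_2\in I_1,\qquad s/t_3\in I_2.
\end{equation}

Next, add to $K$ edges of weight 0 on the two pairs other than the $i$th. The resulting graph is 2-connected and has a Hamilton path, so it is positive. Its value of $Q$ is $qx\bigl((1-x)D-t_i\bigr)$, and hence $0<t_i<D$.

Finally, add to $K$ a new vertex $u$, joined to $a,b,z$ by edges of weight $-x$. This graph is 2-connected, with Hamilton path $a\,v_1\cdots v_k\,b\,u\,z$, so it is positive. Summing over the colour of $u$ gives $-2q$, $-q(1-x)$ or $qx(1-x)$, according as $a,b,z$ have three, two or one colours. So the value of $Q$ is
\[
 q^2x(1-x)\,(2D-t_1-t_2-t_3+s).
\]
Dividing all five numbers by $D$, we may now assume that
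\begin{equation}
\label{eq:sum}
 D=1,\qquad 0<t_i<1,\qquad t_1+t_2+t_3\leq2+s.
\end{equation}

Let $\lambda=0.26$. We \emph{claim} that there are random variables $\xi_1,\xi_2,\xi_3$ with values in $\{-\lambda,0,1\}$ such that
\begin{equation}
\label{eq:moments}
 \mathbb{E}\,\xi_i=t_i \quad (i=1,2,3) \qquad\mbox{and}\qquad \mathbb{E}\,\xi_1\xi_2\xi_3=s.
\end{equation}
To see that this suffices, add to $G-X$ an edge of weight $\xi_i$ on the $i$th pair, for each $i$. An edge of weight 1 may be omitted, so the resulting random graph is always positive. By~\eqref{eq:moments}, $Q(G)$ is a positive multiple of its expected value of $Q$.

If $s\geq0$, then~\eqref{eq:ratios} and~\eqref{eq:sum} give~\eqref{eq:frechet}, and the claim follows. So suppose that $s=-\lambda\theta$ with $\theta>0$. By~\eqref{eq:ratios} we have $t_i\geq\kappa_i\theta$, where $\kappa_1=\kappa_2=26/41$ and $\kappa_3=26/55$. The intervals were chosen so that
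\begin{equation}
\label{eq:kappa}
 \kappa_1+\kappa_2+\kappa_3=1.7410\ldots>2-\lambda.
\end{equation}
Thus $(2-\lambda)\theta\leq\sum_it_i\leq2-\lambda\theta$, and so $\theta\leq1$. By~\eqref{eq:kappa} and~\eqref{eq:sum},
\[
 \sum_i\max\{0,\theta-t_i\}\;\leq\;\theta\sum_i(1-\kappa_i)\;\leq\;(1+\lambda)\theta\;\leq\;1+\lambda\theta\;\leq\;\sum_i(1-t_i).
\]
Hence we may choose $\theta_1,\theta_2,\theta_3$ with sum $\theta$ such that
\[
 \max\{0,\theta-t_i\}\leq(1+\lambda)\theta_i\leq1-t_i.
\]
Let $r_i=t_i-\theta+(1+\lambda)\theta_i$. Then $0\leq r_i\leq1-\theta$, and
\[
 \sum_ir_i=\sum_it_i-(2-\lambda)\theta\leq2(1-\theta).
\]
With probability $\theta_i$, let $\xi_i=-\lambda$ and let the other two variables be 1. With the remaining probability $1-\theta$ (if this is non-zero), take $\{0,1\}$-valued variables with means $r_i/(1-\theta)$ and product 0, as we may by~\eqref{eq:frechet}. Then $\mathbb{E}\,\xi_i=-\lambda\theta_i+(\theta-\theta_i)+r_i=t_i$ and $\mathbb{E}\,\xi_1\xi_2\xi_3=-\lambda\theta=s$. This proves the claim.
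\end{proof}

\subsection{More than three attachments}

The extra edges produced by one ear may give an earlier ear many attachments, so we need the following extension of Lemma~\ref{lem:three}.

\begin{lemma}
\label{lem:ear}
Let $X$ be the interior of a wide ear in $G$. If $G-X$ is robust then so is $G$.
\end{lemma}

\begin{proof}
Adding edges preserves the hypotheses, so it suffices to show that $G$ is positive when its weights are in $I_0$. We use induction on $|X|$, and then on the number of edges meeting $X$. By Lemma~\ref{lem:three} we may assume that $|N(X)|\geq4$.

Let the ear be $a\,v_1\cdots v_k\,b$, let $U=V(G)\setminus X$, and write $N_U(S)$ for $N(S)\cap U$. Let $i$ be the largest index such that $|N_U(\{v_i,\ldots,v_k\})|\geq3$, and let
\[
 Y=\{v_1,\ldots,v_{i-1}\},\qquad v=v_i,\qquad W=\{v_{i+1},\ldots,v_k\}.
\]
Either of $Y$ and $W$ may be empty. By the choice of $i$, the vertex $v$ has a neighbour in $U\setminus\{b\}$, so $\{v\}\cup W$ is the interior of a wide ear in $G-Y$. If $|N(Y)|\geq3$, then by induction first $G-Y$ and then $G$ is robust.

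So we may assume that $N(Y)\subseteq\{a,v\}$. The edges meeting $Y$, together with any edges between $a$ and $v$, form a direct network $M_1$. By Lemma~\ref{lem:paths}(b) it has type $I_1$. Let $w_1=w(M_1)$, and let
\[
 S=N_U(\{v\})\setminus\bigl(\{a,b\}\cup N_U(W)\bigr).
\]
Since $|N(X)|\geq4$ and $|\{b\}\cup N_U(W)|\leq2$, the set $S$ is non-empty. Moreover $|S|\geq2$ if $N_U(W)\subseteq\{a,b\}$. There are three cases.
\smallskip

\emph{Case 1: $W$ has a neighbour in $U\setminus\{a,b\}$.} Let $G'$ be obtained from $G$ by deleting the edges and inner vertices of $M_1$, and let $G''$ be obtained from $G'$ by identifying $v$ with $a$. Then
\[
 Q(G)=d(M_1)\bigl(Q(G')+(1-w_1)\,Q(G'')\bigr).
\]
In $G'$, the set $\{v\}\cup W$ is the interior of a wide ear from a vertex of $S$ to $b$. In $G''$, the set $W$ is the interior of a wide ear from $a$ to $b$, and $G''-W$ has $G-X$ as a spanning subgraph. Both graphs are positive by induction, and hence so is $G$.
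\smallskip

\emph{Case 2: $N_U(W)=\{a,b\}$.} Now $Y\cup\{v\}$ is the interior of a wide ear in $G-W$, from $a$ to a vertex of $S$. Also $W$ is the interior of a wide ear in $G$, from $v$ to $b$. We apply induction twice.
\smallskip

\emph{Case 3: $N_U(W)\subseteq\{b\}$.} The edges meeting $W$, together with any edges between $v$ and $b$, form a direct network $M_2$. Let $w_2=w(M_2)\in I_1$. Replace $M_1$ and $M_2$ by edges $va$ and $vb$ of weights $w_1$ and $w_2$, and call the result $G^*$. It suffices to show that $G^*$ is positive. Let
\[
 \mu=\max\{0,-w_1\} \quad\mbox{and}\quad w=\frac{\mu+(1-w_2)w_1}{\mu+1-w_2}.
\]
If $w_1\geq0$ then $w=w_1\in I_0$. If $w_1<0$ then $w=\mu w_2/(\mu+1-w_2)$, which lies in $[-0.17,\,0.05]\subseteq I_0$.

Let $G_0$ be obtained from $G^*$ by deleting $vb$ and giving $va$ the weight $w_1+\mu\in I_0$. For $c\in\{a,b\}$, let $G_c$ be obtained from $G-X$ by adding an edge $ab$ of weight $w$, and a copy $cz$ of each edge $vz$ with $z\in S$. We \emph{claim} that
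\begin{equation}
\label{eq:star}
 Q(G^*)=Q(G_0)+\mu\,Q(G_a)+(1-w_2)\,Q(G_b).
\end{equation}
Fix a colouring of $U$, and let $\pi_c$ be the product of the factors of the edges between $v$ and $S$ when $v$ has the colour of $c$. In each of $G^*$ and $G_0$, sum the product of the factors at $v$ over the colour of $v$, and multiply by $-1$. The first result exceeds the second by
\[
 \mu\,\pi_a+(1-w_2)\,\pi_b
\]
if $a$ and $b$ have different colours. If they have the same colour then $\pi_a=\pi_b$, and the excess is
\[
 \mu\,\pi_a+(1-w_2)\,w_1\pi_b=w\bigl(\mu\,\pi_a+(1-w_2)\,\pi_b\bigr).
\]
This proves~\eqref{eq:star}. In $G_0$ the vertex $v$ has at least three neighbours, so $G_0$ is positive by induction. The graphs $G_a$ and $G_b$ are positive since $G-X$ is robust. Hence $G^*$ is positive.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:weights}}

It remains to find the ears.

\begin{lemma}
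\label{lem:find}
Let $U$ be a proper subset of $V(G)$ such that $|N(X)|\geq3$ for each non-empty set $X\subseteq V(G)\setminus U$. Then some set $X\subseteq V(G)\setminus U$ is the interior of a wide ear in $G[U\cup X]$.
\end{lemma}

\begin{proof}
By Menger's theorem, from any vertex $v\notin U$ there are paths $P_1,P_2,P_3$ to distinct vertices $a_1,a_2,a_3\in U$, which meet each other only in $v$ and meet $U$ only in their ends. Choose $v$ and the paths so that $P_1$ is as short as possible.

Suppose that $P_1$ has an internal vertex. The component of $G-\{v,a_1\}$ containing it must meet $U$, since otherwise it would have at most two neighbours. So in $G-\{v,a_1\}$ there is a shortest path $R$ from the internal vertices of $P_1$ to $U\cup V(P_2)\cup V(P_3)$. Let $R$ start at $v'$. By symmetry we may assume that $R$ does not end on $P_3$. Consider the following three paths from $v'$: along $P_1$ to $a_1$; along $R$, continued along $P_2$ if $R$ ends outside $U$; and back along $P_1$ to $v$ and then along $P_3$. They contradict our choice.

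Thus $P_1$ is a single edge, and $P_2\cup P_3$ is the required ear.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weights}]
Let $G$ be 3-connected to the cycle $C$. By Lemma~\ref{lem:paths}(c), $G[V(C)]$ is robust. Let $U\supseteq V(C)$ be maximal such that $G[U]$ is robust. By Lemmas~\ref{lem:find} and~\ref{lem:ear}, $U=V(G)$. Hence $G$ is positive whenever its weights are in $I_0$.
\end{proof}

\section{Concluding remarks and open problems}
\label{sec:conclusion}

Our proof uses only that $G$ is 3-connected to a cycle. The next proposition shows that little more can be obtained from this hypothesis. The construction is the planar dual of one giving the constant $5/4$ in Perrett's work on chromatic roots~\cite{Perrett}.

\begin{prop}
\label{prop:limit}
For each $q>5/4$, some Hamiltonian graph has a flow root in $(1,q]$.
\end{prop}

\begin{proof}
We may assume that $q=1+x$ with $1/4<x\leq0.3$. Give every edge the weight $-x$. Let $M_0$ be a single edge, and let $M_{k+1}$ consist of two copies of $M_k$ in series, together with an edge joining the terminals. Let $G_k$ be a triangle with each edge replaced by $M_k$, so $G_k$ is Hamiltonian. Suppose that every $G_k$ is positive.

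If $d(M_k)>0$ and $w_k=w(M_k)<1$, let $y_k=(x+w_k)/(1-w_k)$. Thus $y_0=0$, and
\[
 Q(G_k)=d(M_k)^3\,(1-w_k)^3\,(x-y_k^3).
\]
Given $y_k\geq0$, positivity gives $y_k^3<x$, and so $y_k^2<1-x$. It then follows from~\eqref{eq:series} that $d(M_{k+1})>0$, $w_{k+1}<1$ and
\[
 y_{k+1}=\frac{x}{1-x-y_k^2}.
\]
Hence $(y_k)$ is defined for all $k$, and is increasing and bounded. Its limit $y$ satisfies $x=y(1-y)\leq1/4$, a contradiction. So $Q(G_k)\leq0$ for some $k$, and by~\eqref{eq:wakelin} and~\eqref{eq:flow} this graph has a flow root in $(1,q]$.
\end{proof}

\begin{question}
Is $(1,5/4]$ free of flow roots for all graphs which are 3-connected to a cycle?
\end{question}

Theorem~\ref{thm:flow} allows parallel edges, whereas Jackson's conjecture has to be read as a statement about simple graphs. Indeed, doubling the three edges at one vertex of $K_4$ gives a 3-connected graph with flow polynomial
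\[
 (q-1)(q^5-8q^4+28q^3-53q^2+55q-25),
\]
which has a root between $1.5$ and $1.58$.

\begin{question}
What is the infimum of the flow roots above 1 of 3-connected graphs, when parallel edges are allowed?
\end{question}

Finally, the interval $(1,32/27]$ is zero-free for the characteristic polynomials of all loopless matroids~\cite{EHJ}. By Theorem~\ref{thm:weights}, 3-connectivity extends this interval for graphic and cographic matroids. Our use of paths has no evident counterpart for other matroids.

\begin{question}
Is there a constant $c>32/27$ such that no 3-connected matroid has a root of its characteristic polynomial in $(1,c)$?
\end{question}

\end{document}
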